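\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ath}{\operatorname{artanh}}

\title[Trace inequalities and uniqueness]{Trace inequalities for cone measures and uniqueness in Minkowski-type problems with even data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40, 49Q22, 47A63}
\keywords{convex bodies, cone measure, optimal transportation, operator monotone functions, zonoids, $L_p$-Minkowski problem}

\begin{document}

\begin{abstract}
We settle a conjecture of A.~Kolesnikov which compares the ratio of two even support functions with the relative radii of curvature of the corresponding bodies. The conjecture holds in the plane and for zonoids, where it extends to an inequality for every convex function of the radii. In each dimension $n\ge 3$ it is false, even with an arbitrary constant. We show that the valid inequalities of this type are governed by matrix monotonicity; for powers of the radii the admissible exponents form exactly the interval $[0,2]$. We also prove that a convex body with even $L_p$-surface area measure is symmetric, provided $p_n\le p<1$ for an explicit $p_n$ (for instance, $p_{10}<0.03$). In this range the $L_p$-Minkowski problem with arbitrary even data has at most one solution among all convex bodies.
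\end{abstract}
\maketitle

\section{Introduction}

Let us look at the Euclidean model first. By a theorem of D.~Cordero-Erausquin and B.~Klartag \cite{CK}, a centered probability measure $\nu$ with density on $\R^n$ is the image of a log-concave measure $e^{-\varphi}dx$ under $\nabla\varphi$. F.~Santambrogio \cite{S} obtained $e^{-\varphi}$ as a minimizer of
$$
\mathcal F(\rho)=\int\rho\log\rho\,dx+\frac12\int|x|^2\rho\,dx-\frac12W_2^2(\nu,\rho\,dx).
$$
If $\rho\,dx$ is the image of $\nu$ under the gradient of a sufficiently regular convex function $\psi$, then up to an additive constant
$$
\mathcal F(\rho)=\int\bigl(\langle x,\nabla\psi\rangle-\log\det D^2\psi\bigr)\,d\nu .
$$
This expression is convex in $\psi$. In particular, it does not decrease along segments issuing from a minimizer.

A.~Kolesnikov \cite{K} developed a spherical counterpart of this picture. For a function $h$ on $\Sp$ set $D^2h=h\cdot{\rm Id}+\nabla^2_{\Sp}h$. Let $\mathcal S$ be the class of positive even functions $h\in C^2(\Sp)$ with $D^2h>0$. Each of them is the support function of a symmetric convex body $\Omega_h$, whose normalized cone measure is
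$$
\mu_h=\frac{h\det D^2h}{n|\Omega_h|}\,dx .
$$
The log-Minkowski problem \cite{BLYZ} asks for a body with a prescribed cone measure $\mu$. It is shown in \cite{K} that, for even $\mu$, solutions are provided by the minimizers of
$$
F(\nu)=\frac1n Ent(\nu)-K(\mu,\nu).
$$
Here $Ent$ is the entropy relative to the uniform measure, and $K$ is the Kantorovich functional for Oliker's cost $-\log\langle x,y\rangle$ \cite{Oliker}. As a substitute for convexity of $F$, the following inequality was proposed in \cite{K}.

\medskip
{\bf Kolesnikov's conjecture:} for all $h,f\in\mathcal S$
\begin{equation}\label{conj}
\frac1{n-1}\int_{\Sp}\Tr\bigl[(D^2f)^{-1}D^2h\bigr]\,d\mu_h\ge\int_{\Sp}\frac hf\,d\mu_h .
\end{equation}
\medskip

Two cases are proved there: $h=1$, which gives a Talagrand-type inequality on the sphere (see \cite{FGSZ}, \cite{KLR} for later work), and $n=2$, $f=1$. Together with its expected equality case, (\ref{conj}) would give uniqueness of regular symmetric solutions to the log-Minkowski problem.

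The linearization of (\ref{conj}) at $f=h$ is a form of the local log-Brunn--Minkowski inequality of Kolesnikov and E.~Milman \cite{KM}. The latter was proved for zonoids by R.~van Handel \cite{vH}, and by \cite{CHLL}, \cite{Put} its validity for all bodies is equivalent to the conjecture of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ0}. That conjecture is proved in a recent preprint of OpenAI \cite{OAI}, and Liu, Sun, and Xiong \cite{LSX} extended it to bodies with centroid at the origin. Thus (\ref{conj}) is true to second order, and one could expect it to be a nonlinear refinement of these results. We show that it is not.

Throughout the paper we write
$$
A=(D^2h)^{-1}D^2f .
$$
The eigenvalues of $A$ are positive; they are the radii of curvature of $\Omega_f$ relative to $\Omega_h$.

\begin{theorem}\label{counter}
Let $n\ge3$ and $\alpha,\beta,C>0$. There exist smooth $h,f\in\mathcal S$ such that
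$$
\frac1{n-1}\int_{\Sp}\Tr A^{-\alpha}\,d\mu_h\le1,\qquad
\int_{\Sp}\Bigl(\frac hf\Bigr)^{\beta}d\mu_h\ge C .
$$
Moreover, $\Omega_h$ can be taken arbitrarily close to any given symmetric convex body. In particular, (\ref{conj}) is false, and it remains false if its right-hand side is multiplied by any positive constant.
\end{theorem}

To see what survives, we regard (\ref{conj}) as the case $\Phi(t)=1/t$ of the inequality
\begin{equation}\label{T}
\frac1{n-1}\int_{\Sp}\Tr\Phi(A)\,d\mu_h\ge\int_{\Sp}\Phi\Bigl(\frac fh\Bigr)d\mu_h,
\end{equation}
where $\Tr\Phi(A)$ is the sum of the values of $\Phi$ at the eigenvalues of $A$.

\begin{theorem}\label{zonoid}
Let $h,f\in\mathcal S$ and let $\Omega_h$ be a zonoid (this is no restriction if $n=2$). Then (\ref{T}) holds for every convex function $\Phi$ on $(0,\infty)$. If $\Phi$ is strictly convex, equality holds only when $f/h$ is constant.
\end{theorem}

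This proves the conjecture, with its equality case, in the plane and for zonoids. The choice $\Phi(t)=t^2$ corresponds to the inequality of \cite{vH}. Planar bounds for convex functions of the radius of curvature, with a different right-hand side, go back to M.~Green and S.~Osher \cite{GO}.

For general bodies convexity of $\Phi$ must be replaced by a much more restrictive condition. A function on $(0,\infty)$ is called monotone of order $k$ if it preserves the order of positive definite $k\times k$ matrices. It is operator monotone if this is true for all $k$.

\begin{theorem}\label{loewner}
Let $\Phi\in C^2(0,\infty)$.
\begin{enumerate}
\item If $\Phi'$ is operator monotone, then (\ref{T}) holds for all $n\ge2$ and all $h,f\in\mathcal S$.
\item If (\ref{T}) holds for all $h,f\in\mathcal S$ in some dimension $n\ge3$, then $\Phi'$ is monotone of order two.
\item Let $\Phi''(t)=t^{\alpha-2}$. Then (\ref{T}) holds for all $h,f\in\mathcal S$ if and only if $n=2$ or $0\le\alpha\le2$.
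\end{enumerate}
\end{theorem}

The conjecture is the case $\alpha=-1$. The case $\alpha=0$ and Jensen's inequality give its correct form:
\begin{equation}\label{correct}
\frac1{n-1}\int_{\Sp}\Tr\bigl[(D^2f)^{-1}D^2h\bigr]\,d\mu_h\ge\exp\int_{\Sp}\log\frac hf\,d\mu_h .
\end{equation}
By Theorem \ref{counter}, for $n\ge3$ the geometric mean of $h/f$ in (\ref{correct}) cannot be replaced by any power mean of positive order.

In the last section we return to uniqueness, which was the purpose of (\ref{conj}). Let $\Omega\ni0$ be a convex body with support function $h_\Omega$ and surface area measure $S_\Omega$. The $L_p$-Minkowski problem of E.~Lutwak \cite{Lut} prescribes the measure $h_\Omega^{1-p}S_\Omega$, and $p=0$ is the logarithmic case. For $0<p<1$ uniqueness fails for general data \cite{CLZ}. For even data the log-Brunn--Minkowski inequality gives uniqueness among symmetric bodies, but it does not say whether non-symmetric solutions exist. Uniqueness among all bodies is known for the constant density \cite{BCD} and for densities close to it \cite{CFL}, \cite{BS}; for the planar problem see \cite{Gage}. We are not aware of a result for arbitrary even data in general dimension. Set
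$$
\lambda_n=\frac{n+1}{2(n-1)}\log n,\qquad p_n=\Bigl(\frac{\lambda_n-1}{\lambda_n+1}\Bigr)^2 .
$$
One has $p_4<0.006$, $p_{10}<0.03$, $p_{100}<0.17$, and $1-p_n\sim8/\log n$.

\begin{theorem}\label{unique}
Let $n\ge2$, $p_n\le p<1$, and let $\Omega\subset\R^n$ be a convex body containing the origin, possibly on its boundary. If the measure $h_\Omega^{1-p}S_\Omega$ is even, then $\Omega=-\Omega$, and no other convex body containing the origin has the same measure.
\end{theorem}

The positive statements of Theorem \ref{loewner} for $n\ge3$, including (\ref{correct}), use \cite{OAI}. Theorem \ref{unique} uses \cite{LSX}. All other results are independent of these preprints. Two things are not achieved here: we do not close the gap between (1) and (2) in Theorem \ref{loewner} for general $\Phi$, and Theorem \ref{unique} does not reach $p=0$.

\section{Preliminaries: variation of the transportation functional}

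{\bf Notations.} We write $|\Omega|$ for volume and $dx$ for the Hausdorff measure on $\Sp$. Functions on the sphere are extended to $\R^n$ by $1$-homogeneity. For a convex body $\Omega$ with the origin in its interior, set $\mu_\Omega=h_\Omega S_\Omega/(n|\Omega|)$. This measure depends weakly continuously on $\Omega$. See \cite{Sch} for this and other standard facts.

The symmetry of mixed volumes and the volume formula give, for $h,f\in\mathcal S$,
\begin{equation}\label{mixed}
\frac1{n-1}\int_{\Sp}\Tr A\,d\mu_h=\int_{\Sp}\frac fh\,d\mu_h,\qquad
\int_{\Sp}\frac fh\det A\,d\mu_h=\frac{|\Omega_f|}{|\Omega_h|}.
\end{equation}
Thus (\ref{T}) is an equality for affine $\Phi$.

We use the smoothing operators
$$
M_kg(x)=\int_{SO(n)}g(Ox)\,\eta_k(O)\,dO,
$$
where $\eta_k$ are smooth probability densities whose supports shrink to the identity. They preserve evenness and map support functions to support functions which are smooth on $\Sp$. One has $M_kg\to g$ uniformly if $g$ is continuous, and in $C^2$ if $g\in C^2$.

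The following result is stated in \cite{OAI} for symmetric bodies and in \cite{LSX} for centered ones.

\begin{theorem}[\cite{OAI}, \cite{LSX}]\label{lbm}
Let $\Omega_0,\Omega_1$ be convex bodies with centroids at the origin. For $t\in[0,1]$ the set
$$
\{y:\ \langle y,x\rangle\le h_{\Omega_0}^{1-t}(x)\,h_{\Omega_1}^{t}(x)\ \ \forall x\in\Sp\}
$$
has volume at least $|\Omega_0|^{1-t}|\Omega_1|^t$.
\end{theorem}

Differentiating at $t=0$ with the help of Aleksandrov's variational lemma, as in \cite{BLYZ0}, one obtains for such bodies the log-Minkowski inequality
\begin{equation}\label{LM}
\int_{\Sp}\log\frac{h_{\Omega_1}}{h_{\Omega_0}}\,d\mu_{\Omega_0}\ge\frac1n\log\frac{|\Omega_1|}{|\Omega_0|}.
\end{equation}

Let us explain the transportational meaning of (\ref{conj}). Fix $h,f\in\mathcal S$ and put $\mu=\mu_h$, $f_t=(1-t)h+tf$. Let $\nu_t$ be the image of $\mu$ under the optimal mapping $\nabla f_t/|\nabla f_t|$. According to \cite[Section 6]{K},
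$$
F(\nu_t)=\frac1nEnt(\mu)-\frac1n\int_{\Sp}\log\det\frac{D^2f_t}{f_t}\,d\mu .
$$
By (\ref{mixed}) the derivative at $t=0$ vanishes. For $t>0$ we have $\partial_tf_t=(f_t-h)/t$, hence
\begin{equation}\label{dF}
\frac d{dt}F(\nu_t)=\frac1{nt}\int_{\Sp}\Bigl(\Tr\bigl[(D^2f_t)^{-1}D^2h\bigr]-(n-1)\frac h{f_t}\Bigr)d\mu .
\end{equation}
So the conjecture says precisely that $F$ does not decrease along these segments. Theorems \ref{counter} and \ref{zonoid} therefore have the following consequence. It concerns the question of displacement convexity raised in \cite{K}, for the interpolation considered there.

\begin{corollary}
If $\Omega_h$ is a zonoid and $f/h$ is not constant, then $F(\nu_t)$ is strictly increasing on $[0,1]$. For every $n\ge3$ there are $h,f\in\mathcal S$ for which $F(\nu_t)$ is neither monotone nor convex.
\end{corollary}

\begin{proof}
The first claim follows from (\ref{dF}). For a pair violating (\ref{conj}), the derivative vanishes at $t=0$ and is negative at $t=1$, so $F(\nu_t)$ is not convex. In the pairs constructed in Section \ref{sec-counter} it is not monotone either. To see this, note that $nF(\nu_1)-nF(\nu_0)=\int((n-1)\log(f/h)-\log\det A)\,d\mu$. As explained in Remark \ref{large}, this quantity can be made positive.
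\end{proof}

\section{A counterexample}\label{sec-counter}

The idea is to take a polytope apart and to rearrange its facets, by translations only, into a very flat body. Translations do not change the radii of curvature, but they change the support function drastically. We write $x=(x',x_n)$.

\begin{lemma}\label{polytopes}
Let $n\ge3$, let $\Omega$ be a symmetric strictly convex body, and let $0<b<h_\Omega(e_n)$. There is $\theta>0$ such that for every sufficiently small $\varepsilon>0$ there exist symmetric polytopes $P,Q$ with the following properties.
\begin{enumerate}
\item The Hausdorff distance from $P$ to $\Omega\cap\{|x_n|\le b\}$ is at most $\varepsilon$.
\item $\mu_P(\{\pm e_n\})\ge\theta$, $\ h_P(e_n)=b$, and $h_Q(e_n)=2\varepsilon$.
\item Near the outer normal of each facet of $P$, the function $h_Q-h_P$ coincides with a linear function.
\end{enumerate}
\end{lemma}

\begin{proof}
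Let $U\subset\Sp\setminus\{\pm e_n\}$ be a finite symmetric set such that the horizontal unit vectors
$$
\omega_u=(u'/|u'|,0),\qquad u\in U,
$$
are pairwise distinct. Since $n\ge3$, such a set can be chosen arbitrarily dense in $\Sp$. Put
$$
P=\{|x_n|\le b\}\cap\bigcap_{u\in U}\{\langle x,u\rangle\le h_\Omega(u)\}.
$$
As $U$ becomes denser, $P$ converges to $\Omega\cap\{|x_n|\le b\}$. The facets $F_\pm$ with normals $\pm e_n$ contain the sections $\Omega\cap\{x_n=\pm b\}$, so $\mu_P(\{\pm e_n\})$ stays bounded from below.

Denote the other facets by $F_u$, $u\in U'\subset U$. Their maximal diameter tends to zero. Indeed, otherwise we would obtain in the limit a segment in $\Omega$ lying in a supporting hyperplane. Fix $U$ so that (1) holds and all these diameters are at most $\varepsilon$.

Choose points $y_u\in F_u$ with $y_{-u}=-y_u$, and for $R>0$ set
$$
\tilde F_u=F_u-y_u+R\,\omega_u,\qquad \tilde F_\pm=F_\pm\mp(b-2\varepsilon)e_n .
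$$
Let $Q$ be the convex hull of all these sets. Since $\tilde F_u\subset\{|x_n|\le\varepsilon\}$ and $\tilde F_\pm\subset\{x_n=\pm2\varepsilon\}$, the faces of $Q$ with normals $\pm e_n$ are $\tilde F_\pm$. This gives (2).

Let $u\in U'$. The function $\langle\cdot,u\rangle$ equals $R|u'|$ on $\tilde F_u$. It is at most $R|u'|\langle\omega_u,\omega_v\rangle+\varepsilon$ on $\tilde F_v$, and it is bounded independently of $R$ on $\tilde F_\pm$. Since $\langle\omega_u,\omega_v\rangle<1$ for $v\ne u$, for large $R$ the face of $Q$ with normal $u$ is exactly $\tilde F_u$.

Near a given direction, the support function of a polytope coincides with the support function of its face in this direction. For every facet normal of $P$ the faces of $P$ and $Q$ are translates of each other, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Strictly convex bodies are dense, and $b$ can be taken close to $h_\Omega(e_n)$. So $P$ can be placed near any symmetric body. Set
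$$
h_k=M_kh_P+\frac1k,\qquad f_k=M_kh_Q+\frac1k+\varepsilon h_k .
$$
These are smooth functions from $\mathcal S$, and $D^2f_k\ge\varepsilon D^2h_k$. Hence all eigenvalues of $A_k=(D^2h_k)^{-1}D^2f_k$ are at least $\varepsilon$.

By (3), there is an open set $W$ containing all facet normals of $P$ on which the function
$$
f_k-(1+\varepsilon)h_k=M_k(h_Q-h_P)
$$
is locally linear for all large $k$. Thus $A_k=(1+\varepsilon){\rm Id}$ on $W$. Since $\mu_{h_k}\to\mu_P$ weakly and $\mu_P(W)=1$, we have $\mu_{h_k}(W)\to1$. Consequently,
$$
\lim_{k\to\infty}\frac1{n-1}\int_{\Sp}\Tr A_k^{-\alpha}\,d\mu_{h_k}=(1+\varepsilon)^{-\alpha}<1 .
$$
On the other hand, $h_k/f_k$ converges uniformly, and by (2)
$$
\lim_{k\to\infty}\int_{\Sp}\Bigl(\frac{h_k}{f_k}\Bigr)^\beta d\mu_{h_k}
=\int_{\Sp}\Bigl(\frac{h_P}{h_Q+\varepsilon h_P}\Bigr)^\beta d\mu_P
\ge\theta\Bigl(\frac{b}{(2+b)\varepsilon}\Bigr)^\beta .
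$$
It remains to choose $\varepsilon$ small and then $k$ large.
\end{proof}

\begin{remark}\label{large}
The parameter $R$ can be increased freely, and $h_Q(u)=R|u'|$ for $u\in U'$. Hence the limit of $\int\log(f_k/h_k)\,d\mu_{h_k}$ tends to $+\infty$ as $R\to\infty$. On the other hand, $\int\log\det A_k\,d\mu_{h_k}\to(n-1)\log(1+\varepsilon)$ for every fixed $R$. Indeed, outside $W$ the integrand is bounded from below, and Jensen's inequality with (\ref{mixed}) bounds its integral from above by $m_k\log(C_R/m_k)$, where $m_k=1-\mu_{h_k}(W)\to0$. Thus $\int((n-1)\log(f_k/h_k)-\log\det A_k)\,d\mu_{h_k}>0$ for large $R$ and $k$.
\end{remark}

\section{Planar bodies and zonoids}

On the circle an even function is a $\pi$-periodic one. Integrating by parts twice, one gets for every such $g\in C^2$ the classical formula
\begin{equation}\label{green}
g(\theta)=\frac14\int_0^{2\pi}|\sin(\theta-s)|\,(g+g'')(s)\,ds .
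\end{equation}

\begin{lemma}\label{plane}
Let $n=2$, $h,f\in\mathcal S$, and let $\Phi$ be convex on $(0,\infty)$. Then
$$
\int_0^{2\pi}\Phi\Bigl(\frac fh\Bigr)h\,(h+h'')\,ds\le
\int_0^{2\pi}\Phi\Bigl(\frac{f+f''}{h+h''}\Bigr)h\,(h+h'')\,ds .
$$
\end{lemma}

\begin{proof}
Put $\varrho=h+h''$ and $a=(f+f'')/\varrho$. By (\ref{green}), $f(\theta)/h(\theta)$ is the mean of $a$ with respect to the probability measure $|\sin(\theta-s)|\varrho(s)\,ds/(4h(\theta))$. Jensen's inequality gives
$$
h(\theta)\,\Phi\Bigl(\frac{f(\theta)}{h(\theta)}\Bigr)\le\frac14\int_0^{2\pi}|\sin(\theta-s)|\,\Phi(a(s))\,\varrho(s)\,ds .
$$
Multiply by $\varrho(\theta)$, integrate in $\theta$, and apply (\ref{green}) to $h$ again.
\end{proof}

To pass to higher dimensions we decompose the cofactor matrix of $D^2h$ along great circles. The next lemma is a tensor form of the projection formulas for mixed area measures of zonoids (see \cite[Section 5.3]{Sch}), which are also used in \cite{vH}.

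\begin{lemma}\label{circles}
Let $n\ge3$ and $h(x)=\int_{\Sp}|\langle x,v\rangle|\rho(v)\,dv$, where $\rho\ge0$ is smooth and even. There is a finite nonnegative measure $\varkappa$ on the set of great circles such that for every continuous field $B$ of symmetric operators on the tangent spaces of $\Sp$
$$
\int_{\Sp}\Tr\bigl[\cof(D^2h)\,B\bigr]\,dx=\int\Bigl(\int_\gamma\langle B\xi,\xi\rangle\,ds\Bigr)d\varkappa(\gamma).
$$
Here $\xi$ is the unit tangent vector of $\gamma$.
\end{lemma}

\begin{proof}
One has $D^2h(x)=2\int_{\Sp\cap x^\perp}v\otimes v\,\rho(v)\,dv$. For $\bar v=(v_1,\dots,v_{n-2})$ let $[\bar v]$ be the $(n-2)$-dimensional volume of the parallelepiped spanned by these vectors, and put $\rho(\bar v)=\prod_i\rho(v_i)$. The Cauchy--Binet formula in the space $x^\perp$ gives
$$
\cof D^2h(x)=\frac{2^{n-2}}{(n-2)!}\int_{(\Sp\cap x^\perp)^{n-2}}[\bar v]^2\,\xi\otimes\xi\;\rho(\bar v)\,d\bar v,
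$$
where $\xi$ is a unit vector orthogonal to $x,v_1,\dots,v_{n-2}$. If $[\bar v]>0$, this vector is tangent at $x$ to the great circle $\gamma_{\bar v}=\Sp\cap\{v_1,\dots,v_{n-2}\}^\perp$.

Consider the mapping $(x,\bar v)\mapsto(\langle x,v_i\rangle)_{i\le n-2}$. On its zero set, its Jacobian with respect to $\bar v$ equals $1$, and its Jacobian with respect to $x$ equals $[\bar v]$. By the coarea formula, for bounded Borel $G$
$$
\int_{\Sp}\int_{(\Sp\cap x^\perp)^{n-2}}G\,[\bar v]\,d\bar v\,dx=\int_{(\Sp)^{n-2}}\int_{\gamma_{\bar v}}G\,ds\,d\bar v .
$$
Thus one can take for $\varkappa$ the image of $\frac{2^{n-2}}{(n-2)!}[\bar v]\rho(\bar v)\,d\bar v$ under $\bar v\mapsto\gamma_{\bar v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zonoid}]
For $n=2$ inequality (\ref{T}) is Lemma \ref{plane}. Let $n\ge3$. Replacing $h$ by $M_kh$ and passing to the limit in $C^2$, we may assume that $h$ is as in Lemma \ref{circles}. Put
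$$
G=D^2h,\qquad H=D^2f,\qquad B=G^{1/2}\,\Phi(G^{-1/2}HG^{-1/2})\,G^{1/2}.
$$
Along a great circle, $h+h''=\langle G\xi,\xi\rangle$ and $f+f''=\langle H\xi,\xi\rangle$. Jensen's inequality for the spectral measure of $G^{-1/2}HG^{-1/2}$ at the vector $G^{1/2}\xi$ gives
$$
\Phi\Bigl(\frac{\langle H\xi,\xi\rangle}{\langle G\xi,\xi\rangle}\Bigr)\langle G\xi,\xi\rangle\le\langle B\xi,\xi\rangle .
$$
Combining this with Lemma \ref{plane}, we get for every great circle $\gamma$
$$
\int_\gamma h\,\Phi(f/h)\langle G\xi,\xi\rangle\,ds\le\int_\gamma h\,\langle B\xi,\xi\rangle\,ds .
$$
Integrate with respect to $\varkappa$. Since $\Tr[\cof(G)G]=(n-1)\det G$ and $\Tr[\cof(G)B]=\det G\cdot\Tr\Phi(A)$, Lemma \ref{circles} yields (\ref{T}).

Let us consider the equality case, for any $n\ge2$. Let $\Delta(s)$ be the difference of the two sides of (\ref{T}) for the function $t\mapsto(t-s)_+$. The function $\Delta$ is continuous, nonnegative, and compactly supported in $(0,\infty)$. By (\ref{mixed}), the difference of the two sides for $\Phi$ equals $\int\Delta\,d\Phi'$. If it vanishes and $\Phi$ is strictly convex, then $\Delta\equiv0$.

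Take $s=\max f/h$. Then $\Tr(A-s)_+=0$ everywhere, so the function $g=sh-f$ satisfies $D^2g\ge0$. Moreover, $g(x_0)=0$ at some point $x_0$. By (\ref{green}), $g+g''=0$, and hence $g=0$, on every great circle through $x_0$. Thus $f=sh$.
\end{proof}

\section{Matrix monotone functions}

We need two theorems of C.~Loewner (see \cite{Simon}). First, $\varphi$ is operator monotone on $(0,\infty)$ if and only if
\begin{equation}\label{pick}
\varphi(t)=c_0+c_1t+\int_{[0,\infty)}\Bigl(\frac1{1+s}-\frac1{t+s}\Bigr)d\varsigma(s),
\end{equation}
where $c_1\ge0$ and $\varsigma$ is a nonnegative measure with $\int(1+s)^{-2}d\varsigma<\infty$. Second, a $C^1$ function $\varphi$ is monotone of order two if and only if
\begin{equation}\label{two}
\varphi'(a)v_1^2+2\,\frac{\varphi(a)-\varphi(b)}{a-b}\,v_1v_2+\varphi'(b)v_2^2\ge0
\end{equation}
for all positive $a\ne b$ and all real $v_1,v_2$.

\begin{proof}[Proof of Theorem \ref{loewner} (1)]
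By Jensen's inequality, (\ref{mixed}), and (\ref{LM}),
$$
\int_{\Sp}\log\Bigl(\frac fh\det A\Bigr)d\mu_h\le\log\frac{|\Omega_f|}{|\Omega_h|}\le n\int_{\Sp}\log\frac fh\,d\mu_h .
$$
This is (\ref{T}) for $\Phi=-\log t$. (This step restates the relation between $F$ and the log-Minkowski functional found in \cite[Section 6]{K}.)

Replacing $f$ by $f+sh$ adds $s$ to $f/h$ and to all eigenvalues of $A$. Hence (\ref{T}) holds for the nonnegative functions
$$
\Phi_s(t)=\frac{t-1}{1+s}-\log\frac{t+s}{1+s},\qquad s\ge0 .
$$
Since $2(1+s)^2\Phi_s(t)\to(t-1)^2$ locally uniformly as $s\to\infty$, it also holds for $(t-1)^2$. If $\Phi'$ has the form (\ref{pick}), then $\Phi$ differs from $\frac{c_1}2(t-1)^2+\int\Phi_s\,d\varsigma(s)$ by an affine function. The claim follows.
\end{proof}

For the converse direction we perturb a pair of boxes. That the cube is extremal for the linearized inequality was observed in \cite{KM}. In fact, boxes turn (\ref{T}) into an equality in the limit for every $\Phi$, and this forces a quasiconvexity property on a single facet. For positive definite $(n-1)\times(n-1)$ matrices set
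$$
E(G,H)=\det G\cdot\Tr\Phi(G^{-1}H).
$$

\begin{lemma}\label{quasi}
Assume that (\ref{T}) holds for all $h,f\in\mathcal S$. Let $a_1,\dots,a_{n-1}>0$ and
$$
\psi(y)=\sum_{j<n}\sqrt{1+y_j^2},\qquad\tilde\psi(y)=\sum_{j<n}a_j\sqrt{1+y_j^2},\qquad y\in\R^{n-1}.
$$
If $\chi,\tilde\chi\in C_0^\infty(\R^{n-1})$ are such that $\psi+\chi$ and $\tilde\psi+\tilde\chi$ have positive definite Hessians, then
$$
\int_{\R^{n-1}}\Bigl[E\bigl(\nabla^2(\psi+\chi),\nabla^2(\tilde\psi+\tilde\chi)\bigr)-E\bigl(\nabla^2\psi,\nabla^2\tilde\psi\bigr)\Bigr]dy\ge0 .
$$
\end{lemma}

\begin{proof}
By assumption, the quantity
$$
\mathcal D(h,f)=\int_{\Sp}\Bigl[\frac{\Tr\Phi(A)}{n-1}-\Phi\Bigl(\frac fh\Bigr)\Bigr]h\det D^2h\,dx
$$
is nonnegative on $\mathcal S\times\mathcal S$. Put $a_n=1$ and, for small $\eta>0$,
$$
k_j(x)=\Bigl(x_j^2+\eta^2\sum_{l\ne j}x_l^2\Bigr)^{1/2},\qquad h_\eta=\sum_{j=1}^nk_j,\qquad f_\eta=\sum_{j=1}^na_jk_j .
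$$
Each $k_j$ is the support function of an ellipsoid. Hence $h_\eta,f_\eta\in\mathcal S$, and both $f_\eta/h_\eta$ and the eigenvalues of $A$ lie in $[\min a_j,\max a_j]$.

Near $e_n$ we use the chart $x=(\eta y,1)/|(\eta y,1)|$. For a $1$-homogeneous function $g$ put $\hat g(y)=(g(\eta y,1)-g(e_n))/\eta$. In this chart the eigenvalues of $A$ are those of $(\nabla^2\hat h)^{-1}\nabla^2\hat f$, and
$$
h\det D^2h\,dx=h(\eta y,1)\det\nabla^2\hat h(y)\,dy .
$$
As $\eta\to0$, the Hessians of $\hat h_\eta$ and $\hat f_\eta$ converge locally uniformly to those of $\psi$ and $\tilde\psi$. In addition, $h_\eta(\eta y,1)\to1$ and $f_\eta(\eta y,1)\to a_n$.

The same computation applies near each of the $2n$ points $\pm e_i$. Each of them contributes the limiting mass $\int\det\nabla^2\psi\,dy=2^{n-1}$. The total mass $n|\Omega_{h_\eta}|$ tends to $n2^n$, so no mass remains elsewhere. The integrand is bounded, and therefore
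$$
\lim_{\eta\to0}\mathcal D(h_\eta,f_\eta)=2^n\sum_{i=1}^n\Bigl[\frac1{n-1}\sum_{j\ne i}\Phi(a_j)-\Phi(a_i)\Bigr]=0 .
$$

Now add to $h_\eta$ the even function $\eta|x_n|\,\chi(x'/(\eta x_n))$, and add to $f_\eta$ the analogous function built from $\tilde\chi$. For small $\eta$ the new pair belongs to $\mathcal S$. It differs from the old one only near $\pm e_n$, where $\psi,\tilde\psi$ are replaced by $\psi+\chi$, $\tilde\psi+\tilde\chi$. The term containing $\Phi(f/h)$ has the same limit as before, because
$$
\int\bigl[\det\nabla^2(\psi+\chi)-\det\nabla^2\psi\bigr]dy=0 .
$$
So the limit of $\mathcal D$ for the new pair is $2/(n-1)$ times the integral in the statement. This limit is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loewner} (2)]
We follow the usual derivation of the Legendre--Hadamard condition from quasiconvexity (see \cite{Dac}). Take $a_1=a\ne a_2=b$ and $a_j=1$ for $j>2$. Let $q=(1,1,0,\dots,0)\in\R^{n-1}$ and $s,\tilde s\in\R$. For small $c$ define
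$$
e(c)=E\bigl(I+cs\,q\otimes q,\ {\rm diag}(a_j)+c\tilde s\,q\otimes q\bigr).
$$
Apply Lemma \ref{quasi} to $\chi=s\phi$, $\tilde\chi=\tilde s\phi$, where
$$
\phi(y)=-k^{-2}\,\omega(y/\delta)\cos k\langle q,y\rangle
$$
and $\omega\in C_0^\infty$ is small in the uniform norm. Let $k\to\infty$, then divide by $\delta^{n-1}$ and let $\delta\to0$. Since $\nabla^2\psi(0)=I$ and $\nabla^2\tilde\psi(0)={\rm diag}(a_j)$, we get
\begin{equation}\label{osc}
\int_{\R^{n-1}}\int_0^{2\pi}\bigl[e(\omega(y)\cos\theta)-e(0)\bigr]d\theta\,dy\ge0 .
\end{equation}

Only two eigenvalues depend on $c$. They are the roots $\ell_1,\ell_2$ of
$$
(\ell-a)(\ell-b)+c\,(s\ell-\tilde s)(2\ell-a-b).
$$
These roots are simple for small $c$, so $e\in C^2$ near zero. Scaling $\omega$ in (\ref{osc}), we obtain $e''(0)\ge0$.

After division by its leading coefficient $1+2sc$, the above polynomial becomes affine in $\tau=c/(1+2sc)$. Thus $\ell_1+\ell_2$ and $\ell_1\ell_2$ are affine in $\tau$. Differentiating in $\tau$ at zero, we find
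$$
\ell_1'=v_1:=\tilde s-sa,\qquad\ell_2'=v_2:=\tilde s-sb,\qquad\ell_1''=-\ell_2''=\frac{2v_1v_2}{a-b}.
$$
Furthermore, $e(c)=(1+2sc)\,g(\tau)$ with $g=\Phi(\ell_1)+\Phi(\ell_2)+{\rm const}$, which implies $e''(0)=g''(0)$. Consequently,
$$
0\le e''(0)=\Phi''(a)v_1^2+2\,\frac{\Phi'(a)-\Phi'(b)}{a-b}\,v_1v_2+\Phi''(b)v_2^2 .
$$
Since $a\ne b$, the pair $(v_1,v_2)$ is arbitrary. This is (\ref{two}) for $\varphi=\Phi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loewner} (3)]
The case $n=2$ is covered by Theorem \ref{zonoid}. Up to an additive constant, $\Phi'$ equals $t^{\alpha-1}/(\alpha-1)$, or $\log t$ if $\alpha=1$. This function is operator monotone for $0\le\alpha\le2$, so (1) applies.

For other $\alpha$, condition (\ref{two}) with $a=1$ requires
$$
b^{\alpha-2}\ge\Bigl(\frac{1-b^{\alpha-1}}{(\alpha-1)(1-b)}\Bigr)^2 .
$$
This fails as $b\to0$, both for $\alpha>2$ and for $\alpha<0$. It remains to apply (2).
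\end{proof}

\section{Uniqueness without symmetry assumption}

Inequality (\ref{LM}) is available only when the origin is the centroid, while the data of the problem refer to another origin. We compare the two positions by means of the relation $\int x\,dS_\Omega=0$ and the following elementary estimate.

\begin{lemma}\label{pointwise}
Let $p_n\le p<1$, $|m|\le\frac{n-1}{n+1}$, and $|r|\le1$. Define $s\in[-1,1]$ by
\begin{equation}\label{rs}
(1-r)^{1-p}(1+s)=(1+r)^{1-p}(1-s).
\end{equation}
Then
$$
\Psi:=(s-m)\ath m+\lambda_ns\,(m-r)<0,
$$
unless $m=r=s=0$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_n$ and $\beta=\ath m$. The function $\ath$ is convex on $[0,1)$ and takes the value $\frac12\log n$ at $\frac{n-1}{n+1}$. Hence $\beta\le\lambda\max(m,0)<\lambda$.

Changing all signs if necessary, assume that $r\ge0$. Note that
\begin{equation}\label{psi2}
\Psi=(m-s)(\lambda s-\beta)-\lambda s(r-s).
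\end{equation}
If $r=0$, then $s=0$ and $\Psi=-m\beta$. If $r=1$, then $s=1$ and $\Psi=(m-1)(\lambda-\beta)<0$.

Let $0<r<1$. By (\ref{rs}), $\alpha:=\ath s=(1-p)\ath r$, so $0<s<r$. If $m\le s$ or $\beta\ge\lambda s$, the first term in (\ref{psi2}) is nonpositive, and $\Psi<0$. If $s<m\le r$, then $\Psi<0$ directly by its definition.

It remains to consider the case $s<r<m$, $\beta<\lambda s$. Here $y=\lambda s/\alpha$ belongs to $(1,\lambda]$. The condition $p\ge p_n$ is equivalent to $\frac{(\lambda-1)^2}{4\lambda}\le\frac p{1-p}$. Therefore
\begin{align*}
(\beta-\alpha)(\lambda s-\beta)&\le\frac{(\lambda s-\alpha)^2}4=\lambda s\,\alpha\,\frac{(y-1)^2}{4y}\\
&\le\lambda s\,\alpha\,\frac p{1-p}=\lambda s\,(\ath r-\alpha).
\end{align*}
By strict concavity of $\tanh$ on $[0,\infty)$,
$$
\frac{m-s}{\beta-\alpha}<\frac{r-s}{\ath r-\alpha}.
$$
Multiplying these two inequalities and using (\ref{psi2}), we get $\Psi<0$.
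\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Put $h=h_\Omega$ and $S=S_\Omega$. We denote by $\check h$, $\check S$ their reflections under $x\mapsto-x$. Let $c$ be the centroid of $\Omega$ and $h_c=h-\langle c,\cdot\rangle$. The width $w=h+\check h=h_c+\check h_c$ is positive, and the measure $\tau=w\,(S+\check S)$ is even. Define odd functions
$$
r=\frac{\check h-h}w,\qquad m=\frac{\check h_c-h_c}w,\qquad s=\frac{d(S-\check S)}{d(S+\check S)} .
$$
Then
$$
h=\frac w2(1-r),\qquad h_c=\frac w2(1-m),\qquad w\,dS=\frac12(1+s)\,d\tau .
$$
One has $|r|\le1$. The classical inequality $\check h_c\le nh_c$ (see \cite{Sch}) gives $|m|\le\frac{n-1}{n+1}$. The assumption $h^{1-p}S=\check h^{1-p}\check S$ means that (\ref{rs}) holds $\tau$-almost everywhere.

Since $w(m-r)=2\langle c,\cdot\rangle$ and $\int x\,dS=0$, we have $\int(m-r)(1+s)\,d\tau=0$. The odd part of the integrand contributes nothing, so
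\begin{equation}\label{balance}
\int_{\Sp}s\,(m-r)\,d\tau=0 .
\end{equation}
Next, apply (\ref{LM}) to the centered bodies $\Omega-c$ and $c-\Omega$, which have equal volumes. Since $\log(\check h_c/h_c)=2\ath m$, this gives $\int(1-m)(1+s)\ath m\,d\tau\ge0$. Dropping the odd part again, we get
\begin{equation}\label{LM2}
\int_{\Sp}(s-m)\ath m\,d\tau\ge0 .
\end{equation}
By (\ref{balance}) and (\ref{LM2}), $\int\Psi\,d\tau\ge0$. Lemma \ref{pointwise} implies that $m=r=s=0$ $\tau$-almost everywhere.

The equality $s=0$ means $S=\check S$. By Minkowski's uniqueness theorem, $\Omega$ is centrally symmetric about $c$. The equality $m=r$ means that $\langle c,x\rangle=0$ for $S$-almost all $x$, so $c=0$. Thus $\Omega=-\Omega$.

Let $\Omega_1$ be another solution. It is symmetric too, and the rest of the argument is standard. Since the two measures coincide, Jensen's inequality and (\ref{LM}) give
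$$
\frac{|\Omega_1|}{|\Omega|}=\int_{\Sp}\Bigl(\frac{h_{\Omega_1}}{h_\Omega}\Bigr)^pd\mu_\Omega
\ge\exp\Bigl(p\int_{\Sp}\log\frac{h_{\Omega_1}}{h_\Omega}\,d\mu_\Omega\Bigr)
\ge\Bigl(\frac{|\Omega_1|}{|\Omega|}\Bigr)^{p/n}.
$$
Hence $|\Omega_1|\ge|\Omega|$. Interchanging the bodies, we see that the volumes are equal. Then Jensen's inequality is an equality, and $h_{\Omega_1}=h_\Omega$ almost everywhere with respect to $S_\Omega$. The measures $S_\Omega$ and $S_{\Omega_1}$ are mutually absolutely continuous, so $S_{\Omega_1}=S_\Omega$ and $\Omega_1=\Omega$.
\end{proof}

\begin{remark}
For $p=0$ one has $s=r$ and $\Psi=(s-m)(\ath m-\lambda_ns)$. This expression changes sign, and no other constant in place of $\lambda_n$ helps, because $\ath$ is not linear. So the restriction $p\ge p_n>0$ comes from the method. We do not know any example showing that it is necessary.
\end{remark}

We finish with a question suggested by Theorems \ref{zonoid} and \ref{loewner}. In the plane, (\ref{T}) holds as soon as $\Phi'$ is monotone of order one. Is monotonicity of order $n-1$ sufficient in $\R^n$? For $n=3$ a positive answer would give a complete description of the admissible functions $\Phi$.

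\end{document}
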